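\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{On reflection and transmission by integrable impurities with internal degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known exclusion of simultaneous reflection and transmission in relativistic integrable impurity systems requires the two amplitudes to commute in the defect degrees of freedom. We remove this requirement for unitary theories. The defect may have any number of states, provided its amplitudes are continuously differentiable in the operator norm. If reflection and transmission are both invertible at a single rapidity, the bulk scattering matrix is constant up to a rapidity dependent change of basis. For a class of theories which includes the sine-Gordon and $O(N)$ sigma models we need no invertibility, and every defect is a direct sum of a purely reflecting and a purely transmitting one. Some regularity is indispensable: we construct strongly continuous, partially reflecting solutions for the sinh-Gordon model.
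\end{abstract}

\section{Introduction}

Impurities in integrable quantum field theories in 1+1 dimensions are described by reflection and transmission amplitudes $R$ and $T$, which factorization ties to the bulk scattering matrix $S$. Many solutions are known when $T=0$, which is the boundary problem \cite{Ch,Sk}, and when $R=0$ \cite{KL,BCZ,BG}. In the latter case the defect often carries degrees of freedom, such as a topological charge, so that the entries of the amplitudes are operators.

For $R$ and $T$ to occur together is much harder. Delfino, Mussardo and Simonetti \cite{DMS} found that a diagonal theory with a structureless defect must then be free. Castro-Alvaredo, Fring and G\"ohmann \cite{CFG} extended this to non-diagonal theories and to broken parity. They also admitted defect degrees of freedom, \emph{provided the entries of $R$ commute with those of $T$}. An invertible $T$ then cancels from one of the Yang-Baxter equations. They left open whether non-commuting amplitudes give new solutions, and the theorem is still quoted with this proviso in recent work \cite{HJL}. The reflection-transmission algebras of \cite{MRS,CMRS} avoid the theorem in other ways. They either give up Lorentz invariance of $S$, or let particles on opposite sides of the defect scatter with each other.

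In this note we keep the equations of \cite{DMS,CFG} and drop commutativity. Nothing can then be cancelled, and we use an estimate instead. The Yang-Baxter equations bound the time delay from the $nM$ collisions of $n$ reflected with $M$ transmitted particles by the delays of the two groups taken separately. For large $n$ and $M$ this leaves no room for interaction. In section 5 we deduce that $S$ is constant, up to a change of basis, whenever $R$ and $T$ are invertible. In section 6 we remove invertibility for theories with $S(0)=\pm1$ on each multiplet, and show that the defect splits. In section 7 we show that no purely algebraic argument could give these results, since the equations do have partially reflecting solutions in the sinh-Gordon model.

\section{Defect Yang-Baxter equations}

Let $V$ be the Hilbert space of particle types, of finite dimension $d$, and let $D\neq0$ be the Hilbert space of defect states, of any dimension. We write the exchange relations of \cite{CFG} without indices,
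\begin{align*}
Z(u)Z(v)&=S(u-v)Z(v)Z(u),\\
Z(\theta)Z_D&=R(\theta)Z(-\theta)Z_D+T(\theta)Z_DZ(\theta),\\
Z_DZ(-\theta)&=\tilde R(\theta)Z_DZ(\theta)+\tilde T(\theta)Z(-\theta)Z_D .
\end{align*}
Tensor factors are ordered as on the line, and the rows of a matrix refer to the left hand side. Thus $R$ acts on $V\otimes D$, $T$ maps $D\otimes V$ to $V\otimes D$, and the leftmost factor of a product is the first event. A defect amplitude always acts on $D$ and the adjacent particle.

We assume that $S(\theta)$ is real analytic, that $S(\theta)^\dagger=S(\theta)^{-1}=S(-\theta)$, and that
\begin{equation}\label{ybe}
S_{12}(x)S_{23}(x+y)S_{12}(y)=S_{23}(y)S_{12}(x+y)S_{23}(x).
\end{equation}
We put $\sigma=S(0)$ and denote the flip of two factors by $\mathbb P$. The defect amplitudes satisfy unitarity and Hermitian analyticity,
\begin{gather}
R(\theta)R(-\theta)+T(\theta)\tilde T(-\theta)=1,\qquad
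R(\theta)T(-\theta)+T(\theta)\tilde R(-\theta)=0,\label{un}\\
R(\theta)^\dagger=R(-\theta),\qquad T(\theta)^\dagger=\tilde T(-\theta),\label{ha}
\end{gather}
and the defect Yang-Baxter equations
\begin{align}
S(u-v)R(u)S(u+v)R(v)&=R(v)S(u+v)R(u)S(u-v),\label{RR}\\
S(u-v)R(u)S(u+v)T(v)&=T(v)R(u),\label{RT}\\
S(u-v)T(u)T(v)&=T(v)T(u)S(u-v),\label{TT}\\
R(u)\tilde R(v)&=\tilde R(v)R(u),\label{RRt}\\
T(u)S(u+v)\tilde T(v)&=\tilde T(v)S(u+v)T(u).\label{TTt}
\end{align}
The last two act on $V\otimes D\otimes V$. All relations hold for all real rapidities, together with their mirror images, in which the two sides of the defect are exchanged and $R\leftrightarrow\tilde R$, $T\leftrightarrow\tilde T$. The remaining equations of \cite{CFG} are adjoints of these. We use neither crossing nor parity invariance.

Except in section 7, we also assume that \emph{the defect amplitudes are continuously differentiable in the operator norm}. This holds for all analytic amplitudes when $D$ is finite dimensional. It also holds for bounded operators which depend holomorphically on $\theta$ near the real axis.

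The operator of transmission probability is
\[
p(\theta)=T(\theta)T(\theta)^\dagger=1-R(\theta)R(-\theta),\qquad 0\le p(\theta)\le1 .
\]
Set $\hat R(u,v)=S(u-v)R(u)S(u+v)$ and
\[
\hat p(u,v)=S(u-v)p(u)S(v-u)=1-\hat R(u,v)\hat R(-u,v).
\]
Equations (\ref{RR}) and (\ref{RT}) read $\hat R(u,v)R(v)=R(v)\hat R(u,-v)$ and $\hat R(u,v)T(v)=T(v)R(u)$. Applying them twice gives
\begin{gather}
\hat p(u,v)T(v)=T(v)p(u),\qquad \hat p(u,v)R(v)=R(v)\hat p(u,-v),\label{p1}\\
[\hat R(u,v),p(v)]=0=[\hat p(u,v),p(v)].\label{p2}
\end{gather}

By a decomposition into multiplets we mean an orthogonal sum $V=\bigoplus_aV_a$ whose projections satisfy $(P_a\otimes P_b)S(\theta)=S(\theta)(P_b\otimes P_a)$. Taking $V$ as a single multiplet is allowed. We call $b$ \emph{inert towards} $a$ if there is a Hermitian matrix $h$ on $V_b$ such that
\begin{equation}\label{inert}
S(\theta)=(e^{i\theta h}\otimes1)\,\sigma\,(1\otimes e^{-i\theta h})
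\quad\text{as a map } V_a\otimes V_b\to V_b\otimes V_a .
\end{equation}
For one dimensional multiplets this says that the amplitude is constant.

\section{Time delays in the bulk}

For two lists of rapidities $\bu$ and $\bv$, called the beam and the target, let $\Sigma(\bu,\bv)$ be the product of two-particle matrices with $Z(\bu)Z(\bv)=\Sigma(\bu,\bv)Z(\bv)Z(\bu)$. Fix a rapidity $u$, and write $u^n$ for $n$ copies of it. We introduce the Hermitian matrices
\[
q(\theta)=-iS'(\theta)S(\theta)^\dagger,\qquad
A_n(\bv)=-i\,[\partial_u\Sigma(u^n,\bv)]\,\Sigma(u^n,\bv)^\dagger,
\]
where $\bv$ is held fixed in the derivative. Up to kinematical factors these are Wigner-Smith time delays \cite{WS}. We abbreviate $Q(\bv)=A_1(\bv)$, $L(\bv)=\Sigma(u,\bv)$ and $\gamma=\|q(0)\|$. The delays preserve the multiplet of every particle. We write $\|\cdot\|_{ba}$ for the operator norm on the subspace where the beam lies in $V_b$ and the target in $V_a$. When two targets are joined, the product rule gives
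\begin{equation}\label{coc}
Q(\bv,\bw)=Q(\bv)+L(\bv)Q(\bw)L(\bv)^\dagger .
\end{equation}

We first express $A_n$ through $Q$. Number the beam particles $1,\dots,n$, starting next to the target, and let $\sigma_k$ be $\sigma$ acting on particles $k$ and $k+1$. For an operator $X$ on particle $1$ and the target, define
\begin{equation}\label{Xk}
X_1=X,\qquad X_{k+1}=\sigma_kX_k\sigma_k .
\end{equation}
Give the beam particles independent rapidities $u_k$ for a moment, and put $A^{(k)}=-i(\partial_{u_k}\Sigma)\Sigma^\dagger$. Let $\Gamma$ be the product of $k-1$ scattering matrices which moves particle $k$ next to the target, and let $G=-i(\partial_{u_k}\Gamma)\Gamma^\dagger$. By (\ref{ybe}) we have $\Sigma(\bu,\bv)\Gamma_{\rm out}=\Gamma\,\Sigma(\bu^*,\bv)$. Here $\bu^*$ is the reordered beam, and ``out'' marks the same matrix acting on the beam after the collision. Differentiation in $u_k$ yields
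\begin{equation}\label{Ak}
A^{(k)}=\Gamma\, Q|_{u=u_k}\Gamma^\dagger+G-\Sigma\, G_{\rm out}\Sigma^\dagger .
\end{equation}
When all $u_k=u$, the first term is $Q_k$ and $G=Q(u^{k-1})$. Summing over $k$ we obtain
\begin{equation}\label{sum}
\Big\|A_n(\bv)-\sum_{k=1}^nQ(\bv)_k\Big\|\le2\sum_{k=1}^{n-1}\|Q(u^k)\|\le\gamma n^2 .
\end{equation}
The error does not depend on the target.

Next take $n=2$. By its definition, $A^{(2)}$ is an operator independent of $u_1$, conjugated with $\Sigma(u_1,\bv)$. Hence $\partial_{u_1}A^{(2)}=i[A^{(1)},A^{(2)}]$. On the other hand, (\ref{Ak}) holds with $\Gamma=S(u_2-u_1)$ and $G=q(u_2-u_1)$. At $u_1=u_2=u$ it gives
\[
\|\partial_{u_1}A^{(2)}\|\le4\gamma\|Q\|+2\|q'(0)\|,\qquad \|A^{(2)}-Q_2\|\le2\gamma .
\]
Since $A^{(1)}=Q_1$, for every target
\begin{equation}\label{comm}
\|[Q_1,Q_2]\|\le8\gamma\|Q\|+2\|q'(0)\| .
\end{equation}

Finally we show that a slowly growing delay is trivial. We use a martingale decomposition in the manner of Gordin \cite{Go}. Closely related variance computations give the Fisher information of quantum Markov chains \cite{GK}. Suppose that for some compact interval $I$ of positive length
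\begin{equation}\label{slow}
\sup_{\bv\in I^M}\|Q(\bv)\|_{ba}=o(\sqrt M)\qquad(M\to\infty).
\end{equation}
Choose the $v_j$ independently and uniformly in $I$. Let $\langle\cdot\rangle$ denote the average over them, combined with the normalized trace over the target factors $V_a$. The map
\[
\Phi(x)=\langle S(u-v)(1\otimes x)S(u-v)^\dagger\rangle
\]
is a contraction of $\End V_b$. Therefore $\End V_b=\ker(1-\Phi)\oplus\operatorname{ran}(1-\Phi)$, and $M^{-1}\sum_{k=0}^{M-1}\Phi^k$ converges to the projection on the kernel. By (\ref{coc}) we have $\langle Q(\bv)\rangle=\sum_{k=0}^{M-1}\Phi^k(\langle q\rangle)$, and this is $o(M)$. So $\langle q\rangle=h-\Phi(h)$ for some $h$, which we may take Hermitian. On $V_b\otimes V_a$ put
\[
q_0(\theta)=q(\theta)-h\otimes1+S(\theta)(1\otimes h)S(\theta)^\dagger,
\qquad\text{so that}\quad\langle q_0(u-v)\rangle=0 .
\]
With $W_k=L(v_1,\dots,v_{k-1})$ the added terms telescope, and
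\[
\sum_{k=1}^MW_k\,q_0(u-v_k)\,W_k^\dagger=Q(\bv)-h\otimes1+L(\bv)(1\otimes h)L(\bv)^\dagger .
\]
The $k$-th summand vanishes on averaging over $v_k$ and the $k$-th target factor, and the earlier summands involve neither. The summands are thus orthogonal for the averaged normalized trace. The mean square of the left hand side is then $M$ times that of $q_0$, whereas that of the right hand side is $o(M)$. It follows that $q_0=0$ on $u-I$, and by analyticity everywhere. This is the differential equation $S'=i(h\otimes1)S-iS(1\otimes h)$, whose solution is (\ref{inert}). Hence: \emph{if (\ref{slow}) holds, then $b$ is inert towards $a$.}

\section{Time delays at the defect}

Suppose we have normalized amplitudes $K$ and $U$, continuously differentiable near $u$ and near a compact set $I$ respectively, with
\begin{equation}\label{KU}
KK^\dagger=P_b,\qquad UU^\dagger=P_a,\qquad S(u-v)K(u)S(u+v)U(v)=U(v)K(u)
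\end{equation}
throughout these neighbourhoods. In the next two sections they will be built from $R$ and $T$. For $\bv\in I^M$, the reflection of the whole beam and the transmission of the whole target are described by
\begin{align*}
K^{[n]}&=K(u)\cdot\Sigma(u,-u)K(u)\cdots\Sigma(u,(-u)^{n-1})K(u),\\
U^{[M]}&=U(v_M)\cdots U(v_1).
\end{align*}
Iterating (\ref{KU}) over the target gives $\Sigma(u,\bv)K(u)\Sigma(\bv,-u)U^{[M]}=U^{[M]}K(u)$. By (\ref{ybe}), the product $\Sigma(u^n,\bv)K^{[n]}\Sigma(\bv,(-u)^n)$ is obtained from $K^{[n]}$ by replacing each $K(u)$ with $\Sigma(u,\bv)K(u)\Sigma(\bv,-u)$. As $U^{[M]}$ commutes with the scattering inside the beam, we get
\begin{equation}\label{block}
\Sigma(u^n,\bv)\,K^{[n]}\,\Sigma(\bv,(-u)^n)\,U^{[M]}=U^{[M]}K^{[n]}=:Y .
\end{equation}
Cancelling one factor at a time shows that $YY^\dagger=P_b^{\otimes n}\otimes P_a^{\otimes M}\otimes1_D$.

Now replace $u$ by $u+s$ and every $v_j$ by $v_j-s$, and differentiate (\ref{block}) at $s=0$. The second $\Sigma$ depends only on the sums $u+v_j$ and does not contribute. The first contributes $2iA_n(\bv)Y$. All factors are contractions, so
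\[
\|A_n(\bv)\|_{ba}=\|A_n(\bv)Y\|\le\|\partial_sK^{[n]}\|+\|\partial_sU^{[M]}\| .
\]
Applying the product rule to the right hand side we find: \emph{if (\ref{KU}) holds, there is a constant $c$ such that for all $n$, $M$ and $\bv\in I^M$}
\begin{equation}\label{bound}
\|A_n(\bv)\|_{ba}\le c\,(M+n)+2\sum_{k=1}^{n-1}\|Q((-u)^k)\| .
\end{equation}
The essential point is that the coefficient of $M$ does not grow with $n$.

\section{Arbitrary bulk theories}

To use (\ref{bound}) we have to exclude cancellations in the sum $\sum_kQ_k$. We claim that \emph{there is an $\eta>0$, depending only on $\sigma$, such that for every finite dimensional Hilbert space $H$ and every Hermitian $X$ on $V\otimes H$}
\begin{equation}\label{nocancel}
\|[X_1,X_2]\|\le\eta\|X\|^2\quad\Longrightarrow\quad\|X_1+\dots+X_n\|\ge\eta\,n\|X\|\ \text{ for all } n.
\end{equation}

The $\sigma_k$ generate a unitary representation of the symmetric group, of the kind studied in \cite{LPW}. Since $X$ commutes with $\sigma_k$ for $k\ge2$, conjugation in this representation permutes the operators (\ref{Xk}). Put $N_n(X)=\|X_1+\dots+X_n\|/n$, also for non-Hermitian $X$. Averaging over the $n$-element subsets of $\{1,\dots,n+1\}$ gives $N_{n+1}\le N_n$. So these seminorms decrease to a seminorm $N_\infty$.

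We need control of this limit uniformly in $H$. Choose a basis $e_\mu$ of $\End V$ which extends a basis of $\mathcal N=\{e\in\End V:N_\infty(e)=0\}$, and write $X=\sum_\mu e_\mu\otimes x_\mu$. For every linear functional $\omega$ of norm one on $\End H$ we have $N_\infty((\mathrm{id}\otimes\omega)X)\le N_\infty(X)$. Moreover $N_\infty$ is a norm on the finite dimensional space $\End V/\mathcal N$. Hence $\|x_\mu\|\le c\,N_\infty(X)$ when $e_\mu\notin\mathcal N$, while $\|x_\mu\|\le c\|X\|$ for all $\mu$. As $N_n(e\otimes x)=N_n(e)\|x\|$, it follows that
\begin{equation}\label{unif}
N_n(X)\le\epsilon_n\|X\|+c'N_\infty(X),\qquad \epsilon_n\to0,
\end{equation}
with $\epsilon_n$ and $c'$ independent of $H$. Fix $n$ with $\epsilon_n<1/2$.

If (\ref{nocancel}) fails for every $\eta$, there is a sequence of Hermitian operators $X$ of norm one along which $\|[X_1,X_2]\|\to0$ and $N_\infty(X)\to0$. By (\ref{unif}), $\limsup N_n(X)\le1/2$ along this sequence. After a change of sign each $X$ has a unit eigenvector $\psi$ with eigenvalue $1$. Let $\rho$ be its reduced density matrix on $H$, which has rank at most $d$. Let $\varphi$ be the product of the normalized trace on the beam and the state $\rho$. This state is invariant under the $\sigma_k$, and for every integer $r\ge1$
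\[
\varphi\Big(\Big(\frac{1+X}2\Big)^r\Big)\ge\varphi(|\psi\rangle\langle\psi|)=\frac{\operatorname{tr}\rho^2}{d}\ge\frac1{d^2}.
\]
Pass to a subsequence along which all moments $\varphi(X_{k_1}\cdots X_{k_r})$ converge. The $X_k$ are Hermitian contractions whose commutators tend to zero in norm. The limits are therefore the moments of an infinite exchangeable sequence of ordinary random variables $\xi_k\in[-1,1]$, and $\operatorname{Prob}(\xi_1=1)\ge d^{-2}$.

De Finetti's theorem \cite{Fe} states that an infinite exchangeable sequence of events is a mixture of sequences of independent, equally probable events. With Jensen's inequality it gives $\operatorname{Prob}(\xi_1=\dots=\xi_n=1)\ge d^{-2n}$. Consequently, for every $r$,
\[
\liminf N_n(X)^{2r}\ge\mathbb E\Big(\frac{\xi_1+\dots+\xi_n}{n}\Big)^{2r}\ge d^{-2n}.
\]
Letting $r\to\infty$ we get $\liminf N_n(X)\ge1$. This contradiction proves (\ref{nocancel}).

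Assume now that for one real $u$ the spectrum of $p(u)$ lies in the open interval $(0,1)$. This is the case if $R(u)$ and $T(u)$ are invertible. Then $\|R(u)\|<1$, so that $p(-u)=1-R(u)^\dagger R(u)$ is invertible as well. Let $I$ be the union of two small closed intervals centred at $u$ and $-u$, and put
\[
K=(1-p)^{-1/2}R\quad\text{near }u,\qquad U=p^{-1/2}T\quad\text{near }I .
\]
These are continuously differentiable, and $KK^\dagger=UU^\dagger=1$. From (\ref{p2}), (\ref{RT}) and (\ref{p1}),
\[
S(u-v)K(u)S(u+v)U(v)=p(v)^{-1/2}(1-\hat p)^{-1/2}\hat R\,T(v)=U(v)K(u).
\]
So (\ref{KU}) holds with $V$ as the only multiplet.

Let $f(M)$ be the supremum of $\|Q(\bv)\|$ over targets of at most $M$ particles with rapidities in $I$. Since $\pm u\in I$, the estimates (\ref{sum}) and (\ref{bound}) give for all such targets
\[
\|Q_1+\dots+Q_n\|\le c\,(M+n)+4nf(n).
\]
By (\ref{comm}), the implication (\ref{nocancel}) applies to $Q$ as soon as $\|Q\|$ exceeds a fixed constant. Therefore there is an integer $C\ge2$ such that
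\begin{equation}\label{rec}
f(M)\le C\,\big(1+f(n)+M/n\big)\qquad\text{for all } n,M\ge1 .
\end{equation}
With $\Lambda=C^4$ this gives $f(\Lambda^{k+1})\le Cf(\Lambda^k)+C(1+\Lambda)$, and so $f(\Lambda^k)=O(C^k)$. As $f$ is non-decreasing, $f(M)=O(M^{1/4})$. Thus (\ref{slow}) holds, and $S$ has the form (\ref{inert}) on all of $V\otimes V$.

Inserting this form into $S(\theta)S(-\theta)=1$ shows that $\sigma$ commutes with $h\otimes1+1\otimes h$. The operators $e^{-i\theta h}Z(\theta)$ therefore have the constant scattering matrix $\sigma$. In that basis the constants $R=-\tilde R=\cos\chi$ and $T=\tilde T=\sin\chi$ solve all the equations of section 2. In the original basis they become
\begin{equation}\label{conv}
R(\theta)=\cos\chi\,e^{2i\theta h},\qquad\tilde R(\theta)=-\cos\chi\,e^{-2i\theta h},\qquad T=\tilde T=\sin\chi .
\end{equation}
We have proved the following.

\medskip\noindent
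\textbf{Result I.} \emph{A bulk theory admits a defect, with any number of internal states, whose reflection and transmission amplitudes are both invertible at some rapidity if and only if
\[
S(\theta)=(e^{i\theta h}\otimes1)\,S(0)\,(1\otimes e^{-i\theta h})
\]
for a Hermitian matrix $h$. In that case $S$ is constant in a suitable rapidity dependent basis, and a defect without internal states already suffices.}
\medskip

If $S(\theta)$ has a limit as $\theta\to\infty$, it is then constant in the original basis, being a finite sum of oscillating exponentials. In general the change of basis, which is not mentioned in \cite{CFG}, is needed even for $D=\mathbb C$. An example is $S(\theta)=-\exp i\theta(h\otimes1-1\otimes h)$ with the amplitudes (\ref{conv}).

\section{Regular bulk theories}

Invertibility cannot simply be omitted from Result I. In a theory made of a free Fermion and a decoupled sinh-Gordon field, a defect can partially reflect the first and transmit the second. We now show that for the usual models a lack of interaction of this kind is the only obstruction.

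Call $S$ \emph{regular} if the multiplets can be chosen so that $\sigma=\varepsilon_a=\pm1$ on each $V_a\otimes V_a$. Every diagonal theory is regular, with one dimensional multiplets. The sine-Gordon and $O(N)$ sigma models \cite{ZZ} are regular too. We say that $a$ and $b$, which may coincide, \emph{interact} if neither is inert towards the other. By (\ref{inert}) and unitarity, it suffices that the eigenvalues of $S(\theta)\mathbb P$ on $V_a\otimes V_b$ depend on $\theta$.

Let $S$ be regular, and put $T_{ac}=P_aT(\theta)P_c$. Take $u=-v=\theta$ in (\ref{TTt}) and multiply on both sides by $P_a\otimes1\otimes P_c$. On $V_a\otimes D\otimes V_c$ this gives
\[
\varepsilon_c\,T_{ac}T_{ac}^\dagger\otimes1=\varepsilon_a\,1\otimes T_{ac}^\dagger T_{ac}.
\]
The left hand side acts trivially on $V_c$ and the right hand side on $V_a$, so both act on $D$ alone. By positivity both vanish if $\varepsilon_a\ne\varepsilon_c$. In either case $T_{ac}T_{ac}^\dagger=P_a\otimes\tau_{ac}$ and $T_{ac}^\dagger T_{ac}=\tau_{ac}\otimes P_c$, with one and the same operator $\tau_{ac}(\theta)\ge0$ on $D$. Hence
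\begin{equation}\label{tau}
P_a\,p(\theta)P_a=P_a\otimes\tau_a(\theta),\qquad\tau_a=\sum_c\tau_{ac}.
\end{equation}
Project the particle of rapidity $u$ onto $V_a$ in (\ref{p1}). Both $p$ and $\hat p$ reduce to $\tau_a(u)$, which therefore commutes with all entries of $R(v)$ and $T(v)$. By (\ref{ha}) and (\ref{RRt}) it commutes with those of $\tilde T(v)$ and $\tilde R(v)$ as well. In particular all the $\tau_a(u)$ commute with each other, and their spectral subspaces reduce the defect.

Suppose that
\begin{equation}\label{both}
\tau_a(v_0)\,\big(1-\tau_b(u)\big)\ne0
\end{equation}
for some $u$ and $v_0$. Restrict $D$ to a non-zero joint spectral subspace on which both factors are invertible. They remain invertible near $u$ and near a small closed interval $I$ around $v_0$. By (\ref{RT}) and (\ref{tau}), the operators
\[
K=(1-\tau_b)^{-1/2}P_bR,\qquad U=\tau_a^{-1/2}P_aT
\]
satisfy (\ref{KU}). For a beam in $V_b$ regularity gives $Q_k=Q$. The sum in (\ref{bound}) is $O(n^2)$ by (\ref{coc}). So (\ref{sum}) and (\ref{bound}) yield
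\begin{equation}\label{up}
n\,\|Q(\bv)\|_{ba}\le c\,(M+n^2)\qquad\text{for all $n$, $M$ and }\bv\in I^M .
\end{equation}

For a lower bound, use (\ref{Ak}) with $n=k=2$ and equal rapidities. It reads
\[
\|(1\otimes L)(Q\otimes1)(1\otimes L)^\dagger-1\otimes Q\|_{ba}\le2\gamma .
\]
Equivalently, $\|Q\otimes1-1\otimes L^\dagger QL\|\le2\gamma$ on $V_b\otimes V_a^{\otimes M}\otimes V_b$. Let $\bar Q$ be the normalized partial trace of $Q$ over $V_b$. Tracing over the first factor gives $\|\bar Q\otimes1-L^\dagger QL\|\le2\gamma$, and hence
\[
\|Q-1\otimes\bar Q\|_{ba}\le4\gamma .
\]
Let $\bv^k$ consist of $k$ copies of the target. By (\ref{coc}), $Q(\bv^k)$ differs by at most $4\gamma k$ from the sum of $k$ copies of $\bar Q$ acting on different tensor factors. That sum has norm $k\|\bar Q\|$, so
\[
\|Q(\bv^k)\|_{ba}\ge k\,\big(\|Q(\bv)\|_{ba}-8\gamma\big).
\]
Together with (\ref{up}) this gives $\|Q(\bv)\|_{ba}\le8\gamma+cM/n+cn/k$. Let first $k$ and then $n$ tend to infinity. We obtain $\|Q(\bv)\|_{ba}\le8\gamma$ for all $M$, so (\ref{slow}) holds. Thus (\ref{both}) forces $b$ to be inert towards $a$.

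If $a$ and $b$ interact, (\ref{both}) fails for both orders of $a$ and $b$. This means
\[
\tau_a(v)=\tau_a(v)\tau_b(u)=\tau_b(u)\qquad\text{for all } u,v,
\]
so $\tau_a=\tau_b$ is a constant projection. Call the theory \emph{connected} if any two multiplets, equal or not, are joined by a chain of one or more interacting pairs. Then all $\tau_a$ equal a single projection $\tau$.

The mirror theory $\mathbb PS\mathbb P$ has the same interacting pairs, since (\ref{inert}) holds for it with $h$ replaced by $-h$. The same argument therefore shows that the operators $\sum_a\tau_{ac}$ equal a single projection $\tilde\tau$ for all $c$. Summing $\tau_{ac}$ over both indices gives $\tau=\tilde\tau$. On $\tau D$ the diagonal blocks of $RR^\dagger$ and $\tilde R\tilde R^\dagger$ vanish, so $R=\tilde R=0$ there. On $(1-\tau)D$ we have $T=\tilde T=0$. We have proved the following.

\medskip\noindent
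\textbf{Result II.} \emph{In a regular theory, the transmission probabilities of two interacting multiplets are given by the same rapidity independent projection on $D$, which commutes with all defect amplitudes. If the theory is connected, every defect is the direct sum of a purely reflecting and a purely transmitting one. Neither commutativity nor invertibility of the amplitudes is required.}
\medskip

One of the two summands may be absent. Connected regular theories include the sinh-Gordon model, the $O(N)$ sigma models with $N\ge3$, and the sine-Gordon model away from its free Fermion point, with or without breathers.

\section{The sinh-Gordon model with a defect}

We now give up differentiability in norm and consider
\[
S(\theta)=\frac{\sinh\theta-i\sin B}{\sinh\theta+i\sin B}=-e^{i\delta(\theta)},\qquad
\delta(\theta)=2\arctan\frac{\sinh\theta}{\sin B},\qquad0<B<\pi .
\]
Since $\delta'$ is an even Schwartz function, $\delta'(\theta)=\int_0^\infty g(t)\cos(t\theta)\,dt$ with $g$ real and integrable. Therefore
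\[
\delta(u-v)+\delta(u+v)=\int_0^\infty x_u(t)\,y_v(t)\,dt,
\]
where
\[
x_u(t)=2\operatorname{sgn}g(t)\,|g(t)|^{1/2}\,\frac{\sin tu}{t},\qquad y_v(t)=|g(t)|^{1/2}\cos tv .
\]
Both depend continuously on the rapidity as elements of $L^2(\mathbb R_+)$.

We realize this phase by exponentials of free fields, a device familiar from form factor calculations \cite{Lu}. Let $D$ be the bosonic Fock space over $L^2(\mathbb R_+)$, with canonical fields $[\phi(x),\pi(y)]=i\int xy\,dt$. The Weyl operators $K(u)=e^{i\phi(x_u)}$ and $U(v)=e^{i\pi(y_v)}$ are unitary and strongly continuous in the rapidity. Each of the two families is commutative, $K(-u)=K(u)^\dagger$, $U(-v)=U(v)$, and
\begin{equation}\label{weyl}
U(v)K(u)=S(u-v)S(u+v)\,K(u)U(v).
\end{equation}
For any real $\chi$ define
\begin{equation}\label{sol}
\begin{aligned}
R(\theta)&=\cos\chi\;K(\theta),&\qquad\tilde R(\theta)&=\cos\chi\;S(2\theta)K(\theta)^\dagger,\\
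T(\theta)&=\sin\chi\;U(\theta),&\tilde T(\theta)&=\sin\chi\;U(\theta)^\dagger .
\end{aligned}
\end{equation}
Equations (\ref{RR}), (\ref{TT}), (\ref{RRt}), (\ref{TTt}) and their mirror images hold because each involves only one commutative family. Equation (\ref{RT}) is (\ref{weyl}), and its mirror image is the adjoint of (\ref{weyl}). The relations (\ref{ha}) and the first of (\ref{un}) are immediate, as are their mirror images. For the second relation in (\ref{un}) we use $S(0)=-1$:
\[
K(\theta)U(\theta)+S(-2\theta)U(\theta)K(\theta)=\big(1+S(0)\big)K(\theta)U(\theta)=0 .
\]
Its mirror image is again the adjoint. We have proved the following.

\medskip\noindent
\textbf{Result III.} \emph{For the sinh-Gordon model, the unitarity and defect Yang-Baxter equations have strongly continuous solutions on a separable space $D$ with any prescribed constant reflection probability $\cos^2\chi$. Hence Results I and II fail if differentiability in norm is replaced by strong continuity.}
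\medskip

The amplitudes (\ref{sol}) violate the commutativity assumed in \cite{CFG}, although the bulk theory is diagonal. They escape (\ref{bound}) because their derivatives are unbounded field operators. Each transmitted particle shifts the field $\phi$, and in this way the defect stores the phase which later reflections require.

\section{Conclusions}

For unitary theories we have found the following. \emph{As long as the defect amplitudes are continuously differentiable in norm, internal degrees of freedom do not enlarge the class of bulk theories which allow invertible reflection and transmission, whether or not the amplitudes commute. In a connected regular theory every irreducible defect is purely reflecting or purely transmitting. With unbounded time delays at the defect, both statements fail.} In particular, the non-commuting solutions asked for in \cite{CFG} do not exist, with finitely many defect states and unitary analytic amplitudes, for the interacting sine-Gordon model or the $O(N)$ sigma models.

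Our arguments do not cover non-unitary theories or kink scattering with restricted vacua. Nor do they cover the case in which $S$ is not regular and $R$ and $T$ are nowhere invertible together. We have not imposed crossing on the solution (\ref{sol}), and we do not claim that it arises from a local Lagrangian. It would be interesting to decide this, and to find out whether strongly continuous solutions also exist for the sine-Gordon solitons.

\end{document}
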